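\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sbd}{\mathfrak{s}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title[Evolution of dispersal]{Competitive exclusion and the evolution of dispersal in stochastic patchy environments}
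\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study any number of species that compete in $n$ patches, share a non-degenerate environmental noise, and differ only in their dispersal matrices. We prove that a species which none of its competitors can invade excludes all of them with positive probability, whatever the initial abundances. If the pairwise invasion rates are ordered, exclusion is almost sure.

We then determine the winner. Under weak noise the slowest disperser excludes all others, unless the movement pattern is ideal free. This is a stochastic patch version of the conjecture of Dockery, Hutson, Mischaikow and Pernarowski. For reversible ideal free movement and equal intrinsic growth rates, the fastest disperser excludes all others. In two identical patches the fastest disperser wins at every noise intensity.

Finally, we take up the question of Hening, Nguyen and Yin of whether their model has an evolutionarily stable dispersal matrix. In general it does not. For two logistic patches and weak noise we find the exact threshold: on one side every dispersal matrix can be invaded, and on the other exactly one is evolutionarily stable. The second case requires positively correlated environments.
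\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dispersal has a cost and a benefit. When habitats differ in quality, passive movement tends to carry individuals from good places to bad ones. When habitats fluctuate out of step with one another, movement spreads the risk of a bad period over several places. A basic problem of evolutionary ecology is to decide which way of dispersing survives when both effects are present and individuals compete for resources.

In constant environments, \cite{H83} showed that slower dispersers invade faster ones. For a reaction-diffusion model, \cite{DHMP98} proved that the slower of two species excludes the faster, and conjectured that the slowest of any number of species excludes the rest. With three or more species the system is no longer monotone. \cite{CL21} obtained the conjectured conclusion for an open family of sets of diffusion rates. \cite{CCL12} showed that in patch models the \textit{ideal free} strategies, which match abundances to carrying capacities, are evolutionarily stable. In periodic environments the slower or the faster of two species may win, or they may coexist (\cite{HMP01,BHN23}), and an evolutionarily stable strategy (ESS) may have to be replaced by a coalition (\cite{SL11}).

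For random environments, much of the theory rests on simulations and approximations of discrete-time models; see \cite{LCH84,CL91,S10,B14}. In continuous time, \cite{ERSS13} analyzed the growth rate of a dispersing population without competition. \cite{HNY18} added density dependence and proved that the sign of this rate decides whether a single species persists. They closed with a program: to treat $k$ competing species, to develop stochastic versions of the results of \cite{H83} and \cite{CCL12}, and first of all to find out whether an ESS exists and is unique.

The closest earlier results are those of \cite{S12} and \cite{EHS15}. They treat two morphs that disperse infinitely fast, so that each morph is described by one number and the invasion rates are explicit. General criteria for persistence and extinction are given by \cite{SBA11,B18,HN18,HNC21,FS26}. These involve the invasion rates against all stationary subcommunities, which are not known at finite dispersal rates. Moreover, the $nk$ abundances are driven by only $n$ Brownian motions, so the system is degenerate even if the environmental covariance matrix is non-singular.

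In this paper we obtain results on each part of that program. We first show that ordered \textit{pairwise} invasion rates determine the outcome of competition among any number of species. The reason is that the pressure exerted by competitors acts on all species alike, exactly as the noise does, so it can be removed by a change of measure. We then find the signs of the invasion rates. For two identical patches we use the symmetry of the excursions of the resident away from the even distribution, which needs no small parameter. For weak noise we prove an expansion that is uniform over all dispersal matrices of the invader. This uniformity is what allows us to decide whether an ESS exists.

Section \ref{s:model} contains the model and the results, Section \ref{s:ex} gives examples, and Section \ref{s:disc} discusses what is left open. The proofs are in the appendices. Appendix \ref{a:fix} treats exclusion, Appendix \ref{a:weak} weak noise, Appendix \ref{a:two} two identical patches, and Appendix \ref{a:ess} evolutionary stability.

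\section{Model and Results}\label{s:model}

There are $n\ge2$ patches and $k$ species. Let $X_i^s(t)$ be the abundance of species $s$ in patch $i$, and let $N_i=\sum_sX_i^s$. We study the system
\begin{equation}\label{e:main}
dX_i^s=\Big(X_i^s\big(a_i-b_i(N_i)\big)+\sum_{j=1}^nD^s_{ji}X_j^s\Big)dt+\eps X_i^s\,dE_i .
\end{equation}
Here $a_i\in\R$ is the intrinsic growth rate in patch $i$, and $b_i$ describes competition there. The noise is $E=\Gamma^\top W$, where $W$ is a standard Brownian motion in $\R^n$. Its covariance matrix is $\Sigma=\Gamma^\top\Gamma=(\sigma_{ij})$. The intensity $\eps>0$ is arbitrary unless we say that it is small. Each $D^s$ is a \textit{dispersal matrix}: its off-diagonal entries are non-negative and its rows sum to zero. We write $|x|=\sum_i|x_i|$ and $b(x)=(b_i(x_i))_i$. The following assumptions hold throughout.

\begin{asp}\label{as:b}
Each $b_i$ is $C^1$ and strictly increasing on $[0,\infty)$, with $b_i(0)=0$ and $b_i(x)\to\infty$ as $x\to\infty$. Its derivative grows at most polynomially.
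\end{asp}

\begin{asp}
All dispersal matrices are irreducible, and $\Sigma$ is non-singular.
\end{asp}

For $k=1$, \eqref{e:main} is the model of \cite{HNY18}. Let $r(D)$ be the almost sure exponential growth rate of a single species with matrix $D$ when $b$ is replaced by $0$. We call $D$ \textit{viable} if $r(D)>0$. By \cite[Theorem 2.1]{HNY18}, a viable species on its own has a unique invariant probability measure $\pi_D$ on $(0,\infty)^n$. This measure has a density, the law of $X(t)$ converges to it from every positive initial state, and time averages of $\pi_D$-integrable functions converge almost surely from every non-zero initial state.

Let $X$ be such a resident. A rare invader with dispersal matrix $Q$ follows the linear equation
\begin{equation}\label{e:inv}
dv_i=\Big(v_i\big(a_i-b_i(X_i)\big)+\sum_jQ_{ji}v_j\Big)dt+\eps v_i\,dE_i .
\end{equation}
We show in Lemma \ref{l:rate} that the \textit{invasion rate}
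\[
\Lambda(D,Q)=\lim_{t\to\infty}t^{-1}\ln|v(t)|
\]
exists almost surely, is not random, and is the same for all non-zero $X(0),v(0)\ge0$. One has $\Lambda(D,D)=0$.

\begin{deff}
Species $j$ \textit{excludes} the others if $t^{-1}\ln|X^s(t)|\to\Lambda(D^j,D^s)<0$ for all $s\ne j$, and the occupation measures $t^{-1}\int_0^t\delta_{X^j(t')}\,dt'$ converge weakly to $\pi_{D^j}$.
\end{deff}

In all statements about exclusion, the initial state is arbitrary subject to $X^s(0)\ne0$ for every $s$.

\begin{thm}\label{t:fix}
Suppose that $D^1$ is viable and that $\Lambda(D^1,D^s)<0$ for $s=2,\dots,k$.
\begin{itemize}
\item[(a)] Species $1$ excludes the others with positive probability. Almost surely, either it does so or $t^{-1}\int_0^t|X^1(t')|\,dt'\to0$.
\item[(b)] Suppose also that for each viable $D^j$ with $j>1$ we have $\Lambda(D^j,D^1)>0$, and $\Lambda(D^j,D^s)<0$ for all $s>j$. Then species $1$ excludes the others almost surely.
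\end{itemize}
\end{thm}

\textbf{Biological interpretation of Theorem \ref{t:fix}.} \textit{A species that resists each competitor when that competitor is rare cannot coexist with any group of them. If invasion experiments with pairs of species produce a ranking, then the species at the top takes over the whole community.}

\subsection{Selection of the dispersal rate}
Now let $D^s=d_sL$, where $L$ is a fixed dispersal matrix and $0<d_1<\dots<d_k$. We say that the patches are \textit{logistic} if
\begin{equation}\label{e:log}
a_i>0\quad\text{and}\quad b_i(x)=a_ix/K_i\quad\text{for some }K_i>0,\qquad i=1,\dots,n .
\end{equation}

\begin{thm}\label{t:weak}
Let $n$, $k$, $\Sigma$ and the rates $d_s$ be arbitrary.
\begin{itemize}
\item[(a)] Suppose that $d_1L^\top+\diag(a)$ has a positive principal eigenvalue, and that no positive vector $K$ satisfies both $b(K)=a$ and $L^\top K=0$. Then, for all sufficiently small $\eps>0$, the slowest species almost surely excludes the others.
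\item[(b)] Suppose that the patches are logistic, that $a_1=\dots=a_n$, and that $K_iL_{ij}=K_jL_{ji}$ for all $i,j$. Then, for all sufficiently small $\eps>0$, the fastest species almost surely excludes the others.
\end{itemize}
\end{thm}

The next result has no restriction on the noise intensity, and it allows every competition function in Assumption \ref{as:b}.

\begin{thm}\label{t:two}
Let $n=2$, $a_1=a_2$, $b_1=b_2$, $\sigma_{11}=\sigma_{22}$ and $L_{12}=L_{21}$. Let $\eps>0$ be arbitrary. If $dL$ is viable, then
\[
\operatorname{sign}\Lambda(dL,d'L)=\operatorname{sign}(d'-d)\qquad\text{for all }d'>0 .
\]
Consequently, for any $k$, the fastest species almost surely excludes the others, provided that it is viable.
\end{thm}

\begin{rmk}
By Lemma \ref{l:rate}, $\Lambda(D,Q)<r(Q)$. Hence in Theorem \ref{t:two} the fastest species is viable as soon as any species is.
\end{rmk}

\textbf{Biological interpretation of Theorems \ref{t:weak} and \ref{t:two}.} \textit{If movement creates a permanent mismatch between abundances and resources, weak noise cannot make up for it, and the slowest species wins however many competitors it has. In the landscapes of Theorems \ref{t:weak}(b) and \ref{t:two} there is no such mismatch, and without noise all rates would be neutral. Noise then causes temporary crowding, and the species that escapes it most quickly wins.}

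\subsection{Evolutionarily stable strategies}
We now allow all dispersal matrices as strategies.

\begin{deff}
A viable matrix $D$ is \textit{invadable} if $\Lambda(D,Q)>0$ for some $Q$. It is an \textit{ESS} if $\Lambda(D,Q)<0$ for all $Q\ne D$.
\end{deff}

By Theorem \ref{t:fix}(a), an ESS excludes any finite set of other strategies with positive probability. However, an ESS need not exist.

\begin{thm}\label{t:none}
Let $n$ and $\eps$ be arbitrary. Suppose that there are a positive probability vector $\alpha$ and a function $b_0$ such that $b_i(x)=b_0(x/\alpha_i)$ for all $i$, and such that the entries of $a-\eps^2\Sigma\alpha$ are equal. Then every viable dispersal matrix is invadable.
\end{thm}

This covers identical patches whenever the row sums of $\Sigma$ are equal.

\subsection{Case study: two logistic patches}
For $n=2$ every dispersal matrix has the form
\[
D(\alpha,p)=p\begin{pmatrix}-(1-\alpha)&1-\alpha\\ \alpha&-\alpha\end{pmatrix},\qquad 0<\alpha<1,\quad p>0 .
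\]
Here $\alpha$ is the fraction of time spent in patch $1$, and $p$ is the speed of mixing. Under \eqref{e:log} put
\[
\alpha_*=\frac{K_1}{K_1+K_2},\qquad m=\alpha_*a_1+(1-\alpha_*)a_2,\qquad \hat a=a_1+a_2,
\]
and define $\kappa>0$ by
\begin{equation}\label{e:kappa}
\kappa^2=\frac{a_2^2\sigma_{11}-2a_1a_2\sigma_{12}+a_1^2\sigma_{22}}{\sigma_{11}-2\sigma_{12}+\sigma_{22}} .
\end{equation}
For logistic patches and small $\eps$, all dispersal matrices are viable.

\begin{thm}\label{t:ess}
Suppose that $n=2$ and that the patches are logistic.
\begin{itemize}
\item[(a)] If $\kappa<a_1+a_2$, then for all sufficiently small $\eps>0$ every dispersal matrix is invadable.
\item[(b)] If $\kappa>a_1+a_2$, then for all sufficiently small $\eps>0$ there is exactly one ESS $D(\alpha_\eps,p_\eps)$, and every other dispersal matrix is invadable. Moreover, $\alpha_\eps=\alpha_*+O(\eps^2)$, and $p_\eps$ converges to the unique positive root $p_*$ of
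\begin{equation}\label{e:Phi}
\begin{split}
\Phi(p)={}&a_1a_2(a_1a_2+\kappa^2)+\big[a_1a_2(2m+\hat a)-\kappa^2(\hat a-m)\big]p\\
&+\big[m(m+\hat a)-2\kappa^2\big]p^2 .
\end{split}
\end{equation}
\end{itemize}
\end{thm}

\textbf{Biological interpretation of Theorem \ref{t:ess}.} \textit{Without noise, the ideal free strategies $D(\alpha_*,p)$ form a continuum and none of them is invadable. Arbitrarily weak noise leaves one uninvadable strategy or none. If $\sigma_{12}\le0$, then $\kappa\le\max(a_1,a_2)$, so there is none. A stable dispersal rate requires patches that receive similar shocks but recover from them at different speeds.}

\section{Theoretical Examples}\label{s:ex}

\begin{example}
Let $L$ be symmetric and let $b_i(x)=x$. Suppose that $a$ is not constant and that $\sum_ia_i\ge0$. This is the patch version of the model of \cite{DHMP98}. The Rayleigh quotient of $d_1L+\diag(a)$ at $\1$ is non-negative and $\1$ is not an eigenvector, so the principal eigenvalue is positive. Also $La\ne0$. By Theorem \ref{t:weak}(a), the conclusion conjectured in \cite{DHMP98} holds almost surely, for any finite set of rates, at every sufficiently small positive noise intensity.
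\end{example}

\begin{example}
Take two logistic patches with $\sigma_{11}=\sigma_{22}=1$ and $\sigma_{12}=\rho$. The condition $\kappa>a_1+a_2$ becomes
\[
\rho>1-\frac{(a_1-a_2)^2}{2(a_1^2+a_1a_2+a_2^2)} .
\]
It does not involve the carrying capacities. For $a=(1,4)$ the threshold is $\rho=11/14$. If moreover $K_1=K_2$ and $\rho=0.9$, then $\kappa=7$ and $\Phi(p)=212-82.5p-79.25p^2$. As $\eps\to0$, both dispersal rates of the ESS tend to $p_*/2\approx0.598$.
\end{example}

\section{Discussion and Generalizations}\label{s:disc}

Noise plays two roles in these results. It creates selection between strategies that would otherwise be neutral. It also simplifies the global dynamics, because it rules out every stationary community that contains an uninvadable species together with others. The second role depends on $\eps$ being positive. We have no bound on the time to exclusion that is uniform as $\eps\to0$, so Theorem \ref{t:weak}(a) implies nothing about the deterministic system.

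Several questions are not settled here. We do not know whether Theorem \ref{t:two} extends to three or more identical patches at all noise intensities. We have not treated the borderline $\kappa=a_1+a_2$, singular $\Sigma$, or the classification of ESS for $n\ge3$ beyond Theorem \ref{t:none}.

\subsection{Coalitions}
Suppose that $m(m+\hat a)/2<\kappa^2<\hat a^2$. Then $\Phi$ still has a unique positive root. By \eqref{e:Fdiff} and \eqref{e:PhiV}, to leading order in $\eps$, an ideal free resident with this speed is invaded by both slower and faster types. This suggests evolutionary branching. It would be interesting to know whether the end result is an uninvadable coalition, as in the periodic models of \cite{SL11}.

\begin{thebibliography}{99}

\bibitem[Bai et~al.(2023)]{BHN23}
X.~Bai, X.~He, and W.-M. Ni. Dynamics of a periodic-parabolic Lotka--Volterra competition-diffusion system in heterogeneous environments. \emph{J. Eur. Math. Soc.}, 25:4583--4637, 2023.

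\bibitem[Bena\"im(2018)]{B18}
M.~Bena\"im. Stochastic persistence. arXiv:1806.08450, 2018.

\bibitem[Blanquart(2014)]{B14}
F.~Blanquart. The demography of a metapopulation in an environment changing in time and space. \emph{Theor. Popul. Biol.}, 94:1--9, 2014.

\bibitem[Cantrell et~al.(2012)]{CCL12}
R.~S. Cantrell, C.~Cosner, and Y.~Lou. Evolutionary stability of ideal free dispersal strategies in patchy environments. \emph{J. Math. Biol.}, 65:943--965, 2012.

\bibitem[Cantrell and Lam(2021)]{CL21}
R.~S. Cantrell and K.-Y. Lam. On the evolution of slow dispersal in multispecies communities. \emph{SIAM J. Math. Anal.}, 53:4933--4964, 2021.

\bibitem[Chen et~al.(2022)]{CSSW22}
S.~Chen, J.~Shi, Z.~Shuai, and Y.~Wu. Two novel proofs of spectral monotonicity of perturbed essentially nonnegative matrices with applications in population dynamics. \emph{SIAM J. Appl. Math.}, 82:654--676, 2022.

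\bibitem[Cohen and Levin(1991)]{CL91}
D.~Cohen and S.~A. Levin. Dispersal in patchy environments: the effects of temporal and spatial structure. \emph{Theor. Popul. Biol.}, 39:63--99, 1991.

\bibitem[Dockery et~al.(1998)]{DHMP98}
J.~Dockery, V.~Hutson, K.~Mischaikow, and M.~Pernarowski. The evolution of slow dispersal rates: a reaction diffusion model. \emph{J. Math. Biol.}, 37:61--83, 1998.

\bibitem[Evans et~al.(2013)]{ERSS13}
S.~N. Evans, P.~L. Ralph, S.~J. Schreiber, and A.~Sen. Stochastic population growth in spatially heterogeneous environments. \emph{J. Math. Biol.}, 66:423--476, 2013.

\bibitem[Evans et~al.(2015)]{EHS15}
S.~N. Evans, A.~Hening, and S.~J. Schreiber. Protected polymorphisms and evolutionary stability of patch-selection strategies in stochastic environments. \emph{J. Math. Biol.}, 71:325--359, 2015.

\bibitem[F\"oldes and Stacy(2026)]{FS26}
J.~F\"oldes and D.~Stacy. Stochastic persistence in infinite dimensions. arXiv:2601.19145, 2026.

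\bibitem[Hairer(2002)]{H02}
M.~Hairer. Exponential mixing properties of stochastic PDEs through asymptotic coupling. \emph{Probab. Theory Related Fields}, 124:345--380, 2002.

\bibitem[Hastings(1983)]{H83}
A.~Hastings. Can spatial variation alone lead to selection for dispersal? \emph{Theor. Popul. Biol.}, 24:244--251, 1983.

\bibitem[Hening and Nguyen(2018)]{HN18}
A.~Hening and D.~H. Nguyen. Coexistence and extinction for stochastic Kolmogorov systems. \emph{Ann. Appl. Probab.}, 28:1893--1942, 2018.

\bibitem[Hening et~al.(2018)]{HNY18}
A.~Hening, D.~H. Nguyen, and G.~Yin. Stochastic population growth in spatially heterogeneous environments: the density-dependent case. \emph{J. Math. Biol.}, 76:697--754, 2018. arXiv:1605.02027.

\bibitem[Hening et~al.(2021)]{HNC21}
A.~Hening, D.~H. Nguyen, and P.~Chesson. A general theory of coexistence and extinction for stochastic ecological communities. \emph{J. Math. Biol.}, 82:56, 2021.

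\bibitem[Hutson et~al.(2001)]{HMP01}
V.~Hutson, K.~Mischaikow, and P.~Pol\'a\v{c}ik. The evolution of dispersal rates in a heterogeneous time-periodic environment. \emph{J. Math. Biol.}, 43:501--533, 2001.

\bibitem[Karlin(1982)]{K82}
S.~Karlin. Classifications of selection-migration structures and conditions for a protected polymorphism. \emph{Evol. Biol.}, 14:61--204, 1982.

\bibitem[Levin et~al.(1984)]{LCH84}
S.~A. Levin, D.~Cohen, and A.~Hastings. Dispersal strategies in patchy environments. \emph{Theor. Popul. Biol.}, 26:165--191, 1984.

\bibitem[Schreiber(2010)]{S10}
S.~J. Schreiber. Interactive effects of temporal correlations, spatial heterogeneity and dispersal on population persistence. \emph{Proc. R. Soc. B}, 277:1907--1914, 2010.

\bibitem[Schreiber(2012)]{S12}
S.~J. Schreiber. The evolution of patch selection in stochastic environments. \emph{Am. Nat.}, 180:17--34, 2012.

\bibitem[Schreiber et~al.(2011)]{SBA11}
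S.~J. Schreiber, M.~Bena\"im, and K.~A.~S. Atchad\'e. Persistence in fluctuating environments. \emph{J. Math. Biol.}, 62:655--683, 2011.

\bibitem[Schreiber and Li(2011)]{SL11}
S.~J. Schreiber and C.-K. Li. Evolution of unconditional dispersal in periodic environments. \emph{J. Biol. Dyn.}, 5:120--134, 2011.

\bibitem[Zhao and Jing(1996)]{ZJ96}
X.-Q. Zhao and Z.-J. Jing. Global asymptotic behavior in some cooperative systems of functional differential equations. \emph{Canad. Appl. Math. Quart.}, 4:421--444, 1996.

\end{thebibliography}

\appendix

\section{Invasion rates and exclusion}\label{a:fix}

Dividing the $i$th coordinate by $\exp(\eps E_i(t)-\eps^2\sigma_{ii}t/2)$ turns both the single-species equation and \eqref{e:inv} into irreducible cooperative ordinary differential equations with continuous random coefficients. Thus the comparison principle holds path by path, and non-zero non-negative solutions are positive for $t>0$.

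Let $\Delta$ be the probability simplex in $\R^n$. Put $B(y)=\diag(y)-yy^\top$ and $g=a-b(N)$. Writing $X^s=S_sY^s$ with $Y^s\in\Delta$, we get from It\^o's formula
\begin{equation}\label{e:SY}
\begin{split}
dS_s&=S_s\,Y^s\cdot(g\,dt+\eps\,dE),\\
dY^s&=(D^s)^\top Y^s\,dt+B(Y^s)\big((g-\eps^2\Sigma Y^s)\,dt+\eps\,dE\big).
\end{split}
\end{equation}
We regard $Z=(S_s,Y^s)_{s\le k}$ as a process on $([0,\infty)\times\Delta)^k$, and put $S=\sum_sS_s$. Let $v^s$ solve \eqref{e:inv} with $N$ in place of $X$, with $Q=D^s$ and $v^s(0)=Y^s(0)$. Then $Y^s=v^s/|v^s|$, $S_s=S_s(0)|v^s|$, and
\begin{equation}\label{e:lnv}
d\ln|v^s|=G_s(Z)\,dt+\eps Y^s\cdot dE,\qquad G_s=Y^s\cdot g-\tfrac{\eps^2}2\,Y^s\cdot\Sigma Y^s .
\end{equation}
A rare invader is thus a species with $S_s=0$. All invariant measures below are probability measures, and $\|\cdot\|_l$ is the norm of $L^l(\PP)$.

\begin{lem}\label{l:basic}
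The process $Z$ is Feller and has the following properties.
\begin{itemize}
\item[(a)] For each $l$, $\sup_t\E S(t)^l<\infty$, and $\mu(S^l)\le C_l$ for every invariant $\mu$. The bounds are uniform for bounded $\eps$.
\item[(b)] Almost surely, $S(t)=O(t)$, the occupation measures of $Z$ have bounded moments of all orders as $t\to\infty$, and each of their limit points $\mu$ is invariant. Along the corresponding sequence of times, $t^{-1}\ln|v^s(t)|\to\mu(G_s)$. In particular, $\mu(G_s)\le0$ if $S_s(0)>0$.
\item[(c)] If $\mu$ is invariant and $\mu(S_s>0)=1$, then $\mu(G_s)=0$.
\end{itemize}
\end{lem}

\begin{proof}
By Assumption \ref{as:b}, $N\cdot b(N)/S\to\infty$ as $S\to\infty$. Hence the generator satisfies $\mathcal L(1+S)^l\le C_l-(1+S)^l$. Since the coefficients are locally Lipschitz, this gives non-explosion, the Feller property and (a). It also gives
\[
(1+S(t))^l+\int_0^t(1+S(t'))^l\,dt'\le(1+S(0))^l+C_lt+M_l(t),
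\]
where $M_l$ is a martingale with $\E M_l(t)^2=O(t)$. Thus $M_l(t)/t\to0$ almost surely, which proves the first two claims of (b). Limit points of the occupation measures of a Feller process are almost surely invariant; see \cite{SBA11,B18}. The rest of (b) follows from \eqref{e:lnv}, since $G_s$ is continuous and grows polynomially.

In (c), Birkhoff's theorem shows that $t^{-1}\ln(S_s(t)/S_s(0))$ converges to a limit with mean $\mu(G_s)$. By stationarity it also tends to $0$ in probability.
\end{proof}

\begin{lem}\label{l:rate}
The limit defining $\Lambda(D,Q)$ exists almost surely and in $L^1$, and is a constant that does not depend on the initial states. For every invariant measure $\mu$ of $Z$,
\begin{equation}\label{e:less}
\mu(G_s)\le r(D^s)-\mu\big(\min_ib_i(N_i)\big).
\end{equation}
If no species is present under $\mu$, then $\mu(G_s)=r(D^s)$. If exactly species $j$ is present, then $D^j$ is viable and $\mu(G_s)=\Lambda(D^j,D^s)$.
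\end{lem}

\begin{proof}
Start $Z$ from $\mu$. By \eqref{e:lnv} and Birkhoff's theorem, $t^{-1}\ln|v^s(t)|$ has a limit with mean $\mu(G_s)$. By invariance, $Y^s(0)$ has positive entries. So $v^s$ lies between two random multiples of the solution started from $\1$, and $\mu(G_s)$ depends only on $D^s$ and the joint law of $(N,E)$. Comparison with the equation for $b=0$ gives \eqref{e:less}, with equality if $N=0$.

If exactly species $j$ is present, it is viable by \eqref{e:less} and Lemma \ref{l:basic}(c). Then $N=X^j$ is the single-species process started from $\pi_{D^j}$. So $\mu(G_s)$ depends only on $(D^j,D^s)$; call it $\Lambda(D^j,D^s)$.

Finally, take a resident and an invader with arbitrary non-zero initial states. Every limit point of their occupation measures has resident marginal $\pi_D$. Lemma \ref{l:basic}(b) gives $t^{-1}\ln|v(t)|\to\Lambda(D,Q)$ almost surely. These variables are bounded in $L^2$ for $t\ge1$, so they also converge in $L^1$.
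\end{proof}

\begin{lem}\label{l:fast}
Let $Q$ have stationary distribution $\beta$. Let $(X,Y)$ be a stationary pair consisting of a viable resident $D$ and the proportions of an invader $dQ$. Then
\[
\|Y-\beta\|_2\le C_Q\big((\|g\|_2+\eps^2)/d+\eps/\sqrt d\big).
\]
Consequently,
\begin{equation}\label{e:nomad}
\lim_{d\to\infty}\Lambda(D,dQ)=\Lambda_\infty(D,\beta):=\beta\cdot\E g-\tfrac{\eps^2}2\,\beta\cdot\Sigma\beta .
\end{equation}
\end{lem}

\begin{proof}
The vector $Y-\beta$ and the columns of $B(Y)$ have zero sum, and $e^{tQ^\top}$ decays exponentially on such vectors. Variation of constants in \eqref{e:SY} gives the estimate. Then \eqref{e:nomad} follows from Lemma \ref{l:rate}.
\end{proof}

The next proposition is the key to Theorem \ref{t:fix}. Girsanov shifts of finite total energy are used in a similar way in the asymptotic coupling method for stochastic PDEs; see \cite{H02}. Let $\mathcal E$ be the event that species $1$ excludes the others. Let $O_\delta=\{S_1>\delta,\ S<1/\delta\}$.

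\begin{prop}\label{p:girs}
Under the hypotheses of Theorem \ref{t:fix}(a), for each $\delta>0$, the probability $\PP_x(\mathcal E)$ is bounded away from $0$ over the states $x\in O_\delta$ in which all species are present.
\end{prop}

\begin{proof}
Under a measure $\QQ$, let $(X^s)_s$ start at $x$ and solve \eqref{e:main} with $b(X^1)$ in place of $b(N)$. In this auxiliary system $X^1$ is a resident on its own, and every other species solves \eqref{e:inv}. By Lemma \ref{l:rate}, $\QQ(\mathcal E)=1$. Put
\[
\theta=\eps^{-1}(\Gamma^\top)^{-1}\big(b(N)-b(X^1)\big).
\]

We claim that there is an $M$, independent of $x$, with $\QQ(\int_0^\infty\theta\cdot\theta\,dt<M)\ge1/2$. Choose $i$ with $x_i^1\ge\delta/n$. Let $\underline X$ be the resident started from mass $\delta/n$ in patch $i$, and let $\overline X$ be the resident started from $\delta^{-1}\1$. Let $\overline v^s$ solve \eqref{e:inv} with resident $\underline X$, matrix $D^s$ and initial state $\delta^{-1}\1$. By comparison, $\underline X\le X^1\le\overline X$ and $X^s\le\overline v^s$ for $s>1$. Assumption \ref{as:b} gives, for some $l$,
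\[
|\theta|\le C\Big(1+|\overline X|+\sum_{s>1}|\overline v^s|\Big)^l\sum_{s>1}|\overline v^s| .
\]
The right side is almost surely square integrable in time, since $|\overline X(t)|=O(t)$ and each $\overline v^s$ decays exponentially. It depends on $x$ only through $i$. This proves the claim.

Let $\tau$ be the first time at which $\int_0^t\theta\cdot\theta\,dt'=M$, and set
\[
\mathcal Z=\exp\Big(-\int_0^\tau\theta\cdot dW-\frac12\int_0^\tau\theta\cdot\theta\,dt\Big).
\]
By Novikov's criterion, $\E_\QQ\mathcal Z=1$ and $\E_\QQ\mathcal Z^{-1}\le e^M$. Under $\mathcal Z\,d\QQ$, the process $\widetilde W(t)=W(t)+\int_0^{t\wedge\tau}\theta\,dt'$ is a Brownian motion. Up to time $\tau$, the auxiliary process solves the true system \eqref{e:main} driven by $\widetilde W$. By pathwise uniqueness it is the true solution for all time on $\{\tau=\infty\}$. The Cauchy--Schwarz inequality now gives
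\[
\PP_x(\mathcal E)\ge\E_\QQ\big[\mathcal Z\,\1_{\{\tau=\infty\}}\big]\ge\frac{\QQ(\tau=\infty)^2}{\E_\QQ\mathcal Z^{-1}}\ge\frac{e^{-M}}4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fix}]
(a) Proposition \ref{p:girs} gives $\PP_x(\mathcal E)>0$. The event $\mathcal E$ is invariant under time shifts. By the Markov property and L\'evy's zero--one law, $\PP_{Z(t)}(\mathcal E)\to\1_{\mathcal E}$ almost surely along rational times. So, almost surely on $\mathcal E^c$, the continuous path $Z$ eventually stays outside each open set $O_\delta$. Every limit point of its occupation measures is then carried by $\{S_1=0\}$. Together with Lemma \ref{l:basic}(b), this proves (a).

(b) Let $\mu$ be an ergodic invariant measure carried by $\{S_1=0\}$. Each set $\{S_s>0\}$ is invariant, so there is a well-defined set $I$ of species present under $\mu$. If $I=\emptyset$, then $\mu(G_1)=r(D^1)>0$.

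Otherwise let $j=\min I$. This species is viable by \eqref{e:less} and Lemma \ref{l:basic}(c). If $I\ne\{j\}$, we apply (a) to the subcommunity $I$. With positive probability the other members of $I$ tend to $0$, which contradicts stationarity. Hence $I=\{j\}$ and $\mu(G_1)=\Lambda(D^j,D^1)>0$.

By ergodic decomposition, $\mu(G_1)>0$ for every invariant $\mu$ carried by $\{S_1=0\}$. On $\mathcal E^c$, the limit points of the occupation measures are such measures, yet they satisfy $\mu(G_1)\le0$ by Lemma \ref{l:basic}(b). Therefore $\PP_x(\mathcal E^c)=0$.
\end{proof}

\section{The case of weak noise}\label{a:weak}

\subsection{Movement that is not ideal free}

\begin{proof}[Proof of Theorem \ref{t:weak}(a)]
Let $\sbd(d,V)$ be the principal eigenvalue of $dL^\top+\diag(V)$. We use two known facts.
\begin{itemize}
\item If $V$ is not constant, then $\sbd(d,V)$ is strictly decreasing in $d$. This is the reduction principle of \cite{K82}; see \cite{CSSW22}.
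\item If $\sbd(d,a)>0$, then the single-species equation with $\eps=0$ has a positive equilibrium $x_d$ that attracts all non-zero solutions. This holds because the system is cooperative, irreducible and strictly sublinear, with bounded solutions; see \cite{ZJ96}.
\end{itemize}
In the second case put $V_d=a-b(x_d)$, so that $\sbd(d,V_d)=0$. If $V_d$ were constant, it would vanish. Then $b(x_d)=a$ and $L^\top x_d=0$, contrary to the hypothesis. Hence $\sbd(d',V_d)$ has the sign of $d-d'$.

By Lemma \ref{l:basic}(a), invariant measures $\mu_\eps$ of \eqref{e:SY} are tight as $\eps\to0$, and the functions $G_s$ are uniformly integrable. Each limit $\mu$ is invariant for the flow with $\eps=0$. Applying this on $\{S=0\}$, where the proportions converge to the Perron vector, we get $r(dL)\to\sbd(d,a)$. Taking expectations in the linear equation shows that $r(dL)\le\sbd(d,a)$ for every $\eps$. So, for small $\eps$, $d_jL$ is viable exactly when $\sbd(d_j,a)>0$.

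Now let $\sbd(d,a)>0$. Let $\mu_\eps$ describe a stationary resident $dL$, labeled $1$, and a rare invader $d'L$, labeled $2$. Since $\mu_\eps(G_1)=0$, every limit $\mu$ satisfies
\[
0=\mu(G_1)=\mu(S_1=0)\,\sbd(d,a).
\]
Hence the resident equals $x_d$ under $\mu$, and $\Lambda(dL,d'L)=\mu_\eps(G_2)\to\sbd(d',V_d)$. There are only finitely many pairs of rates, so Theorem \ref{t:fix}(b) applies for all small $\eps$.
\end{proof}

\subsection{Movement that is nearly ideal free}
Assume \eqref{e:log}, and put $R=\diag(a)$. Every $D$ is viable for small $\eps$, since $r(D)\ge\min_ia_i-\eps^2\max_i\sigma_{ii}/2$. Taking expectations for a stationary resident gives
\begin{equation}\label{e:mean}
(R-D^\top)(\E X-K)=D^\top K-\Big(\frac{a_i}{K_i}\E(X_i-K_i)^2\Big)_i .
\end{equation}
We consider residents $D$ for which some vector $\xi$ satisfies
\begin{equation}\label{e:H}
|\xi-K|+|D^\top\xi|\le C_0\eps^2 .
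\end{equation}
The estimates in the next two lemmas depend on $C_0$, but not otherwise on $D$.

Put $u_i=X_i/\xi_i$. Let $\mathcal A$ be the Markov generator with off-diagonal entries $\mathcal A_{ij}=\xi_jD_{ji}/\xi_i$. Then
\begin{equation}\label{e:u}
du_i=\big[(\mathcal Au)_i+u_i\big(\rho_i(1-u_i)+\iota_i\big)\big]dt+\eps u_i\,dE_i ,
\end{equation}
with constants $\rho_i=a_i\xi_i/K_i=a_i+O(\eps^2)$ and $\iota_i=(D^\top\xi)_i/\xi_i+a_i-\rho_i=O(\eps^2)$.

\begin{lem}\label{l:mom}
Assume \eqref{e:H}. Let $X$ be stationary, or let $X(0)=\xi$. For each $l$, we have $\sup_t\|u_i(t)^{\pm1}-1\|_l=O(\eps)$ as $\eps\to0$.
\end{lem}

\begin{proof}
Let $\omega(u)=u+u^{-1}-2$. We have
\begin{gather*}
u\omega'(u)(1-u)\le-\omega,\qquad (u\omega')^2=\omega(\omega+4),\\
u^2\omega''\le2(\omega+2).
\end{gather*}
The function $\psi=\omega^l$ is convex, so $\psi'(u_i)(\mathcal Au)_i\le(\mathcal A\psi(u))_i$. For small $\eps$ the drift of $\psi(u_i)$ is therefore at most
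\begin{equation}\label{e:lyap}
\begin{split}
&(\mathcal A\psi(u))_i-l\rho_i\omega^l+C\eps^2(\omega^l+\omega^{l-1})\\
&\qquad\le(\mathcal A\psi(u))_i-c_0\psi(u_i)+C\eps^{2l},
\end{split}
\end{equation}
where $c_0>0$. The matrices $e^{t\mathcal A}$ are stochastic. Applying It\^o's formula to $e^{c_0s}e^{(t-s)\mathcal A}\psi(u(s))$ and localizing, we get $\E\psi(u_i(t))\le C\eps^{2l}$ when $u(0)=\1$. Fatou's lemma gives the same bound at stationarity. Finally, $(u^{\pm1}-1)^2\le\omega(\omega+2)$.
\end{proof}

Put $A=R-\mathcal A$. In the maximum norm, $\|e^{-tA}\|\le e^{-t\min_ia_i}$. Define
\[
\Theta=\int_0^\infty e^{-tA}\Sigma e^{-tA^\top}dt,\qquad\text{so that}\qquad A\Theta+\Theta A^\top=\Sigma .
\]

\begin{lem}\label{l:exp}
Let $(X,Y)$ be a stationary pair consisting of the resident $D$ and the proportions of an invader $Q$. Assume \eqref{e:H} with $\xi=\E X$. Put $c_i=\E g_i-\eps^2\sigma_{ii}/2$ and $\bar B=\E B(Y)$. Then $c=O(\eps^2)$, $\Cov(u,u)=\eps^2\Theta+o(\eps^2)$, and
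\begin{equation}\label{e:exp}
\begin{split}
\Lambda(D,Q)={}&c\cdot\E Y+\frac{\eps^2}2\tr(\Sigma\bar B)\\
&-\eps^2\int_0^\infty\tr\big(Re^{-tA}(\Sigma-\Theta R)\bar Be^{tQ}\big)dt+o(\eps^2),
\end{split}
\end{equation}
uniformly over all dispersal matrices $Q$.
\end{lem}

\begin{proof}
Let $\varphi=(u-\1)/\eps$, so that $\E\varphi=0$. Let $\varphi^2$ be the vector of squared entries. By Lemma \ref{l:mom}, with errors measured in any fixed $L^l$,
\begin{equation}\label{e:phi}
\begin{split}
d\varphi&=\big(-A\varphi-\eps R\varphi^2+\eps^{-1}\iota+O(\eps^2)\big)dt+\diag(u)\,dE,\\
g&=\E g-\eps R\varphi+O(\eps^3),\qquad\E g=O(\eps^2).
\end{split}
\end{equation}
In particular $c=O(\eps^2)$. Variation of constants in \eqref{e:phi} and \eqref{e:SY} gives
\begin{align*}
\varphi(t)&=\int_0^te^{-(t-s)A}dE(s)+O\big(\eps+e^{-t\min_ia_i}\big),\\
Y(t)&=e^{tQ^\top}Y(0)+O\big(\eps(1+t)\big).
\end{align*}
The second estimate is uniform in $Q$ because $e^{tQ}$ is stochastic. The two leading terms are independent of each other. Use stationarity, and let first $\eps\to0$ and then $t\to\infty$. For each Lipschitz function $f$ we obtain, uniformly in $Q$,
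\begin{equation}\label{e:dec}
\E\big[\varphi\varphi^\top f(Y)\big]=\Theta\,\E f(Y)+o(1).
\end{equation}
The choice $f=1$ gives the claim about $\Cov(u,u)$.

Let $M=\eps^{-1}\E[\varphi Y^\top]$. The drift of $\varphi(Y-\E Y)^\top$ has mean zero. Dividing this identity by $\eps$ gives
\[
AM-MQ=\E\big[(\diag(u)\Sigma-\varphi\varphi^\top R)B(Y)\big]-R\Cov(\varphi^2,Y)+O(\eps).
\]
By \eqref{e:dec}, the right side equals $(\Sigma-\Theta R)\bar B+o(1)$. Hence
\[
M=\int_0^\infty e^{-tA}(\Sigma-\Theta R)\bar Be^{tQ}dt+o(1).
\]
Finally, by Lemma \ref{l:rate} and \eqref{e:phi},
\begin{align*}
\Lambda(D,Q)&=\E\big[Y\cdot g-\tfrac{\eps^2}2Y\cdot\Sigma Y\big]\\
&=c\cdot\E Y+\tfrac{\eps^2}2\tr(\Sigma\bar B)-\eps^2\tr(RM)+O(\eps^3).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}(b)]
Let $D=dL$ and $Q=d'L$. Condition \eqref{e:H} holds with $\xi=K$. By Lemma \ref{l:mom} and \eqref{e:mean}, it also holds with $\xi=\E X$. Reversibility gives $A=a_1I-dL+O(\eps^2)$. By Lemma \ref{l:fast}, $Y\to\alpha:=K/|K|$ in $L^2$ as $\eps\to0$.

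Choose eigenvectors $\1,f_1,\dots,f_{n-1}$ of $L$ that are orthonormal in $\ell^2(\alpha)$, with $Lf_l=-\lambda_lf_l$ and $\lambda_l>0$. Put $w_l=\diag(\alpha)f_l$ and $\varsigma_l=w_l^\top\Sigma w_l>0$. Then
\[
w_l^\top L=-\lambda_lw_l^\top,\qquad B(\alpha)=\sum_lw_lw_l^\top,\qquad w_l^\top\Theta w_l\to\frac{\varsigma_l}{2(a_1+d\lambda_l)} .
\]
So the integral in \eqref{e:exp} tends to
\[
\sum_l\frac{\varsigma_l\,(a_1+2d\lambda_l)}{2(a_1+d\lambda_l)\big(a_1+(d+d')\lambda_l\big)} .
\]
Subtracting \eqref{e:exp} for $d'=d$, whose left side is zero, we find
\[
\Lambda(dL,d'L)=\eps^2(d'-d)\sum_l\frac{a_1\lambda_l\varsigma_l}{2(a_1+d\lambda_l)\big(a_1+(d+d')\lambda_l\big)}+o(\eps^2).
\]
Now apply Theorem \ref{t:fix}(b), with the species listed from fastest to slowest.
\end{proof}

\section{The case of two identical patches}\label{a:two}

Absorb $\eps$ into $E$, and put $\nu=\sigma_{11}-\sigma_{12}>0$. Let the resident $X$ and the invader $v$ move in each direction at rates $p/2$ and $q/2$ respectively. Write $\Lambda$ for the invasion rate. Set
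\[
x=\ln\frac{X_1}{X_2},\qquad y=\ln\frac{v_1}{v_2},\qquad z=x-y,\qquad\gamma=b_1(X_1)-b_1(X_2).
\]
Then $\gamma$ has the sign of $x$, and
\begin{equation}\label{e:xy}
\begin{split}
dx&=-(p\sinh x+\gamma)\,dt+d(E_1-E_2),\\
dy&=-(q\sinh y+\gamma)\,dt+d(E_1-E_2),\\
z'&=q\sinh(x-z)-p\sinh x .
\end{split}
\end{equation}
The Brownian motion $E_1-E_2$ has variance $2\nu t$. The ratios $w_i=v_i/X_i$ solve
\begin{equation}\label{e:w}
\begin{split}
2w_1'&=q(e^{-x}w_2-w_1)-p(e^{-x}-1)w_1,\\
2w_2'&=q(e^xw_1-w_2)-p(e^x-1)w_2 .
\end{split}
\end{equation}
Unless we say otherwise, $v(0)=X(0)=(1,1)$. By Lemma \ref{l:rate},
\begin{equation}\label{e:L1}
\Lambda=\lim_{t\to\infty}t^{-1}\,\E\ln\big(|v(t)|/|X(t)|\big).
\end{equation}
Theorem \ref{t:two} follows from Propositions \ref{p:faster} and \ref{p:slower} together with Theorem \ref{t:fix}(b).

\subsection{Faster invaders}
The first lemma is a form of the reflection principle.

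\begin{lem}\label{l:flip}
Fix $t$, and let $\ell$ be the last zero of $x$ in $[0,t]$. Exchanging $X_1$ and $X_2$ on $[0,\ell]$ preserves the law of $(X(s))_{s\le t}$.
\end{lem}

\begin{proof}
Fix $\delta>0$ and put $\zeta_0=0$. Given $\zeta_j$, wait until $|x|=\delta$, and let $\zeta_{j+1}$ be the next zero of $x$. By symmetry and the strong Markov property, exchanging the coordinates after $\zeta_j$ preserves the law. This operation does not change $|x|$, so it changes none of the times $\zeta_i$.

Summing over the events $\{\zeta_j\le t<\zeta_{j+1}\}$, we see that exchanging after the last $\zeta_j\le t$ preserves the law. Between that time and $\ell$ we have $|x|\le\delta$. Letting $\delta\to0$ shows that exchanging after $\ell$ preserves the law. Now compose with the exchange on all of $[0,t]$.
\end{proof}

Let $\eta$ be a random variable with density proportional to $\exp(-(q/\nu)\cosh\eta)$. This is the stationary law of $y$ without competition; compare \cite{ERSS13}. Define
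\[
h(x)=\E\tanh\frac{x+\eta}2 .
\]

\begin{lem}\label{l:h}
The function $h$ is odd, increasing and bounded by $1$. Moreover:
\begin{itemize}
\item[(i)] $\nu h'(x)-q\,h(x)\sinh x+q\cosh x$ does not depend on $x$;
\item[(ii)] $h(x)<\tanh(x/2)$ for $x>0$;
\item[(iii)] $h(x+z)+h(x-z)\le2h(x)$ for $x\ge0$ and all $z$.
\end{itemize}
\end{lem}

\begin{proof}
The first claims are clear. Integration by parts gives $\nu h'(x)=q\,\E[\sinh\eta\,\tanh((x+\eta)/2)]$. Hence (i) follows from the identity
\[
(\sinh\eta-\sinh x)\tanh\frac{x+\eta}2=\cosh\eta-\cosh x .
\]
Averaging over $\pm\eta$ gives $h(x)=\E[\sinh x/(\cosh x+\cosh\eta)]$, which proves (ii).

The function $h'$ is a convolution of two even log-concave functions. It is therefore even and non-increasing on $[0,\infty)$. So $h'(x+z)\le h'(x-z)$ for $x,z\ge0$, and integration in $z$ gives (iii).
\end{proof}

\begin{prop}\label{p:faster}
If $q>p$, then
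\[
\Lambda\ge\frac{q-p}2\int\sinh x\,\Big(\tanh\frac x2-h(x)\Big)d\pi_D>0 .
\]
\end{prop}

\begin{proof}
Let $\Xi=\ln(w_1w_2)+\int_x^yh$. By \eqref{e:xy}, $z'$ has the sign of $-z$ when $|z|=\ln(q/p)$. So $|z|\le\ln(q/p)$ at all times. Since $z=\ln(w_2/w_1)$ and $|v|/|X|$ lies between $w_1$ and $w_2$, the difference $\Xi-2\ln(|v|/|X|)$ is bounded. By \eqref{e:L1}, $\E\Xi(t)/t\to2\Lambda$.

From \eqref{e:w},
\[
(\ln w_1w_2)'=q(\cosh y-1)-p(\cosh x-1).
\]
We apply It\^o's formula and use Lemma \ref{l:h}(i) at both $x$ and $y$. The martingale part of $\Xi$ has a bounded integrand, and the drift equals
\begin{equation}\label{e:drift}
(q-p)\sinh x\,\Big(\tanh\frac x2-h(x)\Big)+\gamma\,\big(h(x)-h(x-z)\big).
\end{equation}
The first term is positive for $x\ne0$, and $\pi_D$ has a density. By Fatou's lemma, it remains to show that the second term has non-negative mean at each time $t$.

The exchange in Lemma \ref{l:flip} leaves $X$ unchanged on $[\ell,t]$ and replaces $z(\ell)$ by $-z(\ell)$. Let $\tilde z$ be the solution of the last equation of \eqref{e:xy} on $[\ell,t]$ with $\tilde z(\ell)=-z(\ell)$. The mean in question equals
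\begin{equation}\label{e:pair}
\E\Big[\gamma\,\Big(h(x)-\tfrac12h(x-z)-\tfrac12h(x-\tilde z)\Big)(t)\Big].
\end{equation}
Suppose that $x(t)>0$, so that $x\ge0$ on $[\ell,t]$. On this interval,
\[
(z+\tilde z)'=2q\sinh\Big(x-\frac{z+\tilde z}2\Big)\cosh\frac{z-\tilde z}2-2p\sinh x ,
\]
which is non-negative whenever $z+\tilde z\le0$. Since $z+\tilde z$ vanishes at time $\ell$, we get $\tilde z\ge-z$. By monotonicity and Lemma \ref{l:h}(iii),
\[
h(x-z)+h(x-\tilde z)\le h(x-z)+h(x+z)\le2h(x).
\]
So the integrand in \eqref{e:pair} is non-negative. The case $x(t)<0$ is symmetric.
\end{proof}

\subsection{Slower invaders}

\begin{prop}\label{p:slower}
If $q<p$, then $\Lambda<0$.
\end{prop}

\begin{proof}
Introduce an invader at time $s$ with $v(s)=X(s)$. For $t\ge s$, let $\rho(s,t)=|v(t)|/|X(t)|$. Let $f(s,t)$ be the fraction of $|v(t)|$ that descends from patch $1$ at time $s$. In particular, $f(s,s)=e^{x(s)}/(1+e^{x(s)})$.

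At $w=(1,1)$, equation \eqref{e:w} gives $w'=\frac{q-p}2(e^{-x}-1,e^x-1)$. Differentiating its fundamental matrix in the initial time, we obtain
\begin{align*}
-\partial_s\ln\rho(s,t)&=\frac{q-p}2\Big[f(s,t)(e^{-x(s)}-1)+(1-f(s,t))(e^{x(s)}-1)\Big]\\
&=(q-p)\sinh x(s)\,\big(f(s,s)-f(s,t)\big).
\end{align*}
Since $\rho(t,t)=1$, it follows that
\begin{equation}\label{e:back}
\E\ln\rho(0,t)=(q-p)\int_0^t\E\big[\sinh x(s)\,\big(f(s,s)-f(s,t)\big)\big]ds .
\end{equation}
To justify Fubini's theorem, note that the drift of $\ln(X_1X_2)$ is $p(\cosh x-1)$ plus an integrable term. So Lemma \ref{l:basic}(a) gives $\int_0^t\E\cosh x(s)\,ds<\infty$.

Now start from any positive state with $x(0)>0$ and $v(0)=X(0)$. Write $f(t)=f(0,t)$, and let $\tau$ be the first zero of $x$. Let $v^\circ$ be the part of $v$ that descends from patch $1$, so that $f=|v^\circ|/|v|$. Put
\[
\chi=\frac{v_1-v_2}{|v|},\qquad\chi^\circ=\frac{v_1^\circ-v_2^\circ}{|v^\circ|}.
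\]
The fundamental matrix of \eqref{e:inv} has positive determinant, so $\chi^\circ>\chi$. Since $q<p$, \eqref{e:xy} gives $z'\le0$ whenever $x\ge0$ and $z\ge0$. Hence $y\ge x\ge0$ up to time $\tau$, and $\chi\ge0$ there. By It\^o's formula, the drift of $f$ is
\[
-\tfrac12f\,(\chi^\circ-\chi)(\gamma+\nu\chi).
\]
This is strictly negative before $\tau$. Therefore $\E f(t\wedge\tau)\le\E f(1\wedge\tau)<f(0)$ for $t\ge1$.

On $\{\tau\le t\}$, let $\phi_i$ be the total mass at time $t$ produced by a unit of invaders placed in patch $i$ at time $\tau$. Put $\varpi=(\phi_1-\phi_2)/(\phi_1+\phi_2)$. Since $X_1(\tau)=X_2(\tau)$, the conditional law of $\varpi$ given $\F_\tau$ is symmetric. With $\chi$ and $\chi^\circ$ evaluated at $\tau$,
\[
f(t)=f(\tau)\,\frac{1+\chi^\circ\varpi}{1+\chi\varpi}\le f(\tau)\big(1+(\chi^\circ-\chi)\varpi\big),
\]
because $\varpi/(1+\chi\varpi)\le\varpi$ when $\chi\ge0$. Thus $\E f(t)\le\E f(t\wedge\tau)$.

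The case $x(0)<0$ is symmetric. So there is a measurable function $\Psi\ge0$, positive when $x\ne0$, such that
\[
\E\big[\sinh x(0)\,(f(0)-f(t))\big]\ge\Psi(X(0))\qquad\text{for all }t\ge1 .
\]
The left side is also non-negative for $t<1$. We insert this in \eqref{e:back} using the Markov property. By \eqref{e:L1} and Fatou's lemma, $\Lambda\le(q-p)\,\pi_D(\Psi)<0$.
\end{proof}

\section{Evolutionary stability}\label{a:ess}

\begin{proof}[Proof of Theorem \ref{t:none}]
Let $X=SY$ be a stationary resident. Subtract $0=\E[Y\cdot g-\frac{\eps^2}2Y\cdot\Sigma Y]$ from \eqref{e:nomad} with $\beta=\alpha$. Since $Y-\alpha$ has zero sum, the terms involving $a-\eps^2\Sigma\alpha$ cancel, and
\[
\Lambda_\infty(D,\alpha)=\E\sum_i(Y_i-\alpha_i)\big(b_0(SY_i/\alpha_i)-b_0(S)\big)+\frac{\eps^2}2\E\big[(Y-\alpha)\cdot\Sigma(Y-\alpha)\big].
\]
Each term of the sum is non-negative, because $b_0$ is increasing. The last term is positive, because $\pi_D$ has a density. By Lemma \ref{l:fast}, $D$ is invadable.
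\end{proof}

The rest of this appendix proves Theorem \ref{t:ess}. From now on $n=2$, the patches are logistic, and $Y\in[0,1]$ denotes the proportion in patch $1$. Put
\[
\be=(1,-1)^\top,\qquad\tilde\be=(a_2,-a_1)^\top=\hat a\be-R\be,\qquad\bar\sigma^2=\be^\top\Sigma\be .
\]
By \eqref{e:kappa}, $\tilde\be^\top\Sigma\tilde\be=\bar\sigma^2\kappa^2$.

\subsection{The leading term of the invasion rate}
Let $D=D(\alpha,p)$ satisfy \eqref{e:H} with $\xi=\E X$. For $i\ne j$ we have $\mathcal A_{ij}-D_{ij}=(D^\top\xi)_i/\xi_i=O(\eps^2)$. So we may take $A=R-D$ in Lemma \ref{l:exp}. For $Q=D(\beta,q)$ we have $\be^\top Q=-q\be^\top$ and $\bar B=\E[Y(1-Y)]\be\be^\top$. Thus, uniformly in $(\beta,q)$,
\begin{equation}\label{e:exp2}
\Lambda(D,Q)=\E\big[c_1Y+c_2(1-Y)+\eps^2F(q)Y(1-Y)\big]+o(\eps^2),
\end{equation}
where
\[
F(q)=F_{\alpha,p}(q)=\frac{\bar\sigma^2}2-\be^\top R(q+A)^{-1}(\Sigma-\Theta R)\be .
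\]
This function is bounded uniformly in $(\alpha,p,q)$. Set
\begin{gather*}
T=\tr A=\hat a+p,\qquad P=\det A=a_1a_2+p\big(\alpha a_1+(1-\alpha)a_2\big),\\
U=P^2+\kappa^2(P-pT),\qquad V=\hat aP-p\kappa^2 .
\end{gather*}

\begin{lem}\label{l:F}
We have $F(p)=p\,\be^\top\Theta\be>0$, and
\begin{gather}
F(q)-F(p)=\frac{\bar\sigma^2(q-p)(U+qV)}{2TP(q^2+Tq+P)},\label{e:Fdiff}\\
\hat a\,(U+pV)=PT(\kappa^2-\hat a^2)+V(P+\hat aT+\hat ap).\label{e:PhiV}
\end{gather}
If $\alpha=\alpha_*$, then $U+pV=\Phi(p)$.
\end{lem}

\begin{proof}
From $A\Theta+\Theta A^\top=\Sigma$ and $A^\top\be=R\be+p\be$ we get
\[
(\Sigma-\Theta R)\be=(p+A)\Theta\be,\qquad\frac{\bar\sigma^2}2=\be^\top R\Theta\be+p\,\be^\top\Theta\be .
\]
Hence $F(p)=p\,\be^\top\Theta\be$ and $F(q)-F(p)=(q-p)\,\be^\top R(q+A)^{-1}\Theta\be$.

Let $\tilde A=TI-A$ be the adjugate of $A$. Then $\be^\top\tilde A=\tilde\be^\top$ and $\be^\top R\tilde A=P\be^\top-p\tilde\be^\top$. Also
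\begin{equation}\label{e:Theta}
(q+A)^{-1}=\frac{q+\tilde A}{q^2+Tq+P},\qquad\Theta=\frac{P\Sigma+\tilde A\Sigma\tilde A^\top}{2TP}.
\end{equation}
In units of $\bar\sigma^2/(2TP)$ we find, in turn,
\[
\be^\top\Theta\be=P+\kappa^2,\quad\be^\top R\Theta\be=V,\quad\tilde\be^\top\Theta\be=T\kappa^2,\quad\be^\top R\tilde A\Theta\be=U .
\]
This proves \eqref{e:Fdiff}. The last two claims follow by expanding both sides.
\end{proof}

If $\kappa>\hat a$, then $\Phi(0)>0$ and the leading coefficient of $\Phi$ is negative. So $\Phi$ has a unique positive root $p_*$, and this root is simple. By \eqref{e:PhiV}, $V<0$ there.

\subsection{Locating the uninvadable matrices}

\begin{prop}\label{p:loc}
Suppose that $D=D(\alpha_\eps,p_\eps)$ is not invadable, along a sequence $\eps\to0$. Then $\kappa\ge\hat a$, every limit point of $p_\eps$ in $[0,\infty]$ is a finite positive root of $\Phi$, and $\alpha_\eps=\alpha_*+O(\eps^2)$.
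\end{prop}

\begin{proof}
We drop the subscript $\eps$, and put $\chi=\alpha_*(1-\alpha_*)$.

{\bf Step 1: \eqref{e:H} holds with $\xi=\E X$.} By Lemma \ref{l:fast}, $\Lambda_\infty(D,\cdot)\le0$ on the interior of $\Delta$, and hence at its vertices. Thus $\E g_i\le\eps^2\sigma_{ii}/2$. Stationarity of $|X|$ gives $\E[X\cdot g]=0$, so
\[
\sum_iK_i\,\E g_i=\sum_i\frac{a_i}{K_i}\E(X_i-K_i)^2\ge0 .
\]
It follows that $\E g$, $\E X-K$ and $\E|X-K|^2$ are $O(\eps^2)$. By \eqref{e:mean}, so is $D^\top\E X$. Since $D^\top\xi=p(\alpha|\xi|-\xi_1)\be$, we also get
\begin{equation}\label{e:alpha}
|\alpha-\alpha_*|\le C\eps^2(1+1/p).
\end{equation}

{\bf Step 2: finite limits.} Pass to a subsequence along which $p\to\bar p\in[0,\infty]$. Apply \eqref{e:exp2} to $Q=D(\alpha_*,q)$ with $q$ fixed, and to $Q=D$. In both cases $Y\to\alpha_*$ in $L^2$, by Lemmas \ref{l:fast} and \ref{l:mom}. Subtracting gives
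\begin{equation}\label{e:nec}
0\ge\eps^{-2}\Lambda\big(D,D(\alpha_*,q)\big)=\chi\,\big(F(q)-F(p)\big)+o(1).
\end{equation}
Suppose that $\bar p<\infty$. Then the limits of $U$ and $V$ satisfy $(q-\bar p)(U+qV)\le0$ for all $q>0$. This rules out $\bar p=0$, where $U,V>0$. For $\bar p>0$ it forces $\Phi(\bar p)=0$ and $V\le0$. Then $\kappa\ge\hat a$ by \eqref{e:PhiV}.

{\bf Step 3: $\bar p=\infty$ is impossible.} In this case \eqref{e:Fdiff} gives
\[
F(q)-F(p)\to\frac{\bar\sigma^2(\kappa^2-m^2)}{2m(q+m)} .
\]
So \eqref{e:nec} implies $\kappa\le m$. We show that the resident is then invaded by a still faster type. The advantage is only of order $\eps^2/p$, so a finer estimate is needed.

Let $Y=X_1/|X|$, $\eta=Y-\alpha$ and $\gamma=g_1-g_2$. By Lemma \ref{l:mom}, $\gamma=O(\eps)$ in every $L^l$, and
\begin{align*}
d\eta={}&-p\eta\,dt+Y(1-Y)\big((\gamma+O(\eps^2))\,dt+\eps\,\be\cdot dE\big),\\
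d\gamma={}&\Big[p\eta|X|\Big(\frac{a_1}{K_1}+\frac{a_2}{K_2}\Big)+O(\eps)\Big]dt-\eps\Big(\frac{a_1X_1}{K_1}dE_1-\frac{a_2X_2}{K_2}dE_2\Big).
\end{align*}
Variation of constants gives $\|\eta\|_4=O(\eps/\sqrt p)$. Stationarity of $\eta$ and $\eta^2$ gives $p\,\E\eta=O(\eps)$ and $p\,\E\eta^2/\eps^2\to\chi^2\bar\sigma^2/2$.

Let $\boldsymbol\alpha=(\alpha,1-\alpha)^\top$, with limit $\boldsymbol\alpha_*$. Subtracting the resident's growth rate, which is zero, from \eqref{e:nomad} gives
\begin{equation}\label{e:fine}
\begin{split}
p\,\Lambda_\infty(D,\boldsymbol\alpha)&=-p\,\E[\eta\gamma]+\eps^2p\,\E\big[\eta\,\be^\top\Sigma\boldsymbol\alpha+\tfrac12\bar\sigma^2\eta^2\big]\\
&=-p\,\E[\eta\gamma]+O(\eps^3).
\end{split}
\end{equation}
Put $v_*=\boldsymbol\alpha_*^\top\Sigma\boldsymbol\alpha_*$. By \eqref{e:Theta}, $\Theta\to v_*\1\1^\top/(2m)$. Hence $\E\gamma^2/\eps^2\to(a_1-a_2)^2v_*/(2m)$. Note also that $\chi|K|(a_1/K_1+a_2/K_2)=\hat a-m$. Stationarity of $\eta\gamma$ now yields
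\[
\frac{p\,\E[\eta\gamma]}{\chi\eps^2}\to\frac{(a_1-a_2)^2v_*}{2m}+\frac{(\hat a-m)\bar\sigma^2}2-\be^\top\Sigma R\be=\frac{\bar\sigma^2(\kappa^2-\hat am)}{2m}.
\]
For the last equality we used $\tilde\be=m\be-(a_1-a_2)\boldsymbol\alpha_*$ and $R\be=\hat a\be-\tilde\be$. Since $\kappa\le m<\hat a$, the limit is negative. By \eqref{e:fine}, $\Lambda_\infty(D,\boldsymbol\alpha)>0$ for small $\eps$, a contradiction.

Thus $p$ stays in a compact subset of $(0,\infty)$, and \eqref{e:alpha} gives the last claim.
\end{proof}

Proposition \ref{p:loc} proves Theorem \ref{t:ess}(a).

\subsection{Existence and uniqueness}
Write $\alpha=\alpha_*+\eps^2\vartheta$, and define
\[
\lambda_\eps(\vartheta,p;\beta,q)=\eps^{-2}\Lambda\big(D(\alpha,p),D(\beta,q)\big).
\]

\begin{lem}\label{l:smooth}
On compact subsets of $\R\times(0,\infty)\times(0,1)\times(0,\infty)$, the functions $\lambda_\eps$ converge in $C^2$ to
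\[
\lambda_0=\beta\bar c_1+(1-\beta)\bar c_2+\beta(1-\beta)F_{\alpha_*,p}(q).
\]
Here $\bar c=\lim c/\eps^2$ is a smooth function of $(\vartheta,p)$, and $\bar c_1-\bar c_2$ is affine in $\vartheta$ with negative slope.
\end{lem}

\begin{proof}
We have $D^\top K=\eps^2p|K|\vartheta\,\be$. So \eqref{e:H} holds with $\xi=K$, and then, by Lemma \ref{l:mom} and \eqref{e:mean}, with $\xi=\E X$. By Lemma \ref{l:exp}, $\E(X_i-K_i)^2/\eps^2\to K_i^2\Theta_{ii}$. Also $(R-D^\top)^{-1}\be=\tilde\be/P$. Thus \eqref{e:mean} shows that $\bar c$ exists and is smooth, and that the slope of $\bar c_1-\bar c_2$ is $-p|K|a_1a_2(K_1^{-1}+K_2^{-1})/P$. Pointwise convergence of $\lambda_\eps$ follows from \eqref{e:exp2} and Lemma \ref{l:fast}. By the Arzel\`a--Ascoli theorem, it suffices to bound $\lambda_\eps$ in $C^{2,1}$.

Start the resident at $K$, and let $u_i=X_i/K_i$. Put
\[
x=\ln\frac{(1-\alpha)X_1}{\alpha X_2},\qquad y=\ln\frac{(1-\beta)v_1}{\beta v_2},
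\]
and start the invader with $y(0)=x(0)$. Call a process \textit{small} if, for each $l$, it is $O(\eps)$ in $L^l$, uniformly in time and in the parameters. By Lemma \ref{l:mom}, $X_i-K_i$ and $e^{\pm x}-1$ are small. We claim that the parameter derivatives of $\ln X_i$ and $y$ of orders one to three are small.

Consider first the resident. In the equations for $\ln X_1$ and $\ln X_2$ the noise is additive, and the dispersal terms are $p(1-\alpha)(e^{-x}-1)$ and $p\alpha(e^x-1)$. The matrix of the linearized equation is a Markov generator minus $\diag(a_iu_i)$. So its fundamental matrix from time $s$ to time $t$ has norm at most
\[
\Upsilon(s,t)=\exp\Big(-\int_s^t\min_ia_iu_i(t')\,dt'\Big)\le1 .
\]
Let $\Omega$ be the average of $\omega(u_1)$ and $\omega(u_2)$ under the stationary distribution of $\mathcal A$. These weights are bounded away from $0$. By \eqref{e:lyap} with $l=1$,
\[
c_0\int_s^t\Omega\,dt'\le\Omega(s)+C\eps^2(t-s)+M(t)-M(s),
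\]
where $M$ is a martingale with $\|M(t)-M(s)\|_l=O(\sqrt{t-s})$. Since $u\ge\frac12-\omega(u)$, Markov's inequality gives a constant $c_3>0$ such that, for each $l$ and all small $\eps$,
\[
\PP\big\{\Upsilon(s,t)>e^{-c_3(t-s)}\big\}\le C_l(1+t-s)^{-l/2}.
\]
Hence $\|\Upsilon(s,t)\|_l=O((1+t-s)^{-2})$ for each $l$.

Each parameter derivative of $\ln X$ solves the linearized equation with zero initial value and a source. Every term of the source is a product of factors with bounded moments. At least one factor is $e^{\pm x}-1$, or $\eps^2$, or a lower-order derivative of $\ln X$. By induction and H\"older's inequality, the derivatives of $\ln X$ are small.

Now consider the invader. The difference $z=y-x$ solves
\[
z'=J(x;\alpha,p)-J(x+z;\beta,q),\qquad z(0)=0,
\]
where $J(x;\alpha,p)=p[\alpha(e^x-1)-(1-\alpha)(e^{-x}-1)]$. When $|z|$ exceeds a constant, $z'$ has the sign of $-z$ for every $x$. So $z$ is bounded. Moreover, $J(0;\cdot,\cdot)=0$ and $\partial_yJ(y;\beta,q)\ge2q\sqrt{\beta(1-\beta)}$. Hence $z$ is small, and the same induction shows that its derivatives are small. This proves the claim.

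It follows that $\E(X_i(t)-K_i)^2$ and $\E\sinh^2(y(t)/2)$ are $O(\eps^2)$ in $C^3$, uniformly in $t$. Letting $t\to\infty$ and using \eqref{e:mean}, we see that $c$ is $O(\eps^2)$ in $C^{2,1}$. Finally, It\^o's formula for $\beta\ln v_1+(1-\beta)\ln v_2$ and Lemma \ref{l:rate} give
\[
\Lambda=\beta c_1+(1-\beta)c_2+4q\beta(1-\beta)\lim_{t\to\infty}\frac1t\int_0^t\E\sinh^2\frac{y(s)}2\,ds .
\]
So $\Lambda$ is $O(\eps^2)$ in $C^{2,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ess}(b)]
Consider the selection gradient
\[
H_\eps(\vartheta,p)=\nabla_{\beta,q}\lambda_\eps(\vartheta,p;\alpha_*+\eps^2\vartheta,p).
\]
It vanishes at every resident that is not invadable. By Lemmas \ref{l:F} and \ref{l:smooth}, it converges locally in $C^1$ to
\[
H_0(\vartheta,p)=\Big(\bar c_1-\bar c_2+(1-2\alpha_*)F_{\alpha_*,p}(p),\ \frac{\alpha_*(1-\alpha_*)\bar\sigma^2\,\Phi(p)}{2TP(p^2+Tp+P)}\Big).
\]
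The map $H_0$ has exactly one zero $(\vartheta_*,p_*)$, and its Jacobian there is triangular and invertible. By the inverse function theorem, on any fixed compact neighborhood of this point, $H_\eps$ has exactly one zero $(\vartheta_\eps,p_\eps)$ for small $\eps$. This zero converges to $(\vartheta_*,p_*)$. Let $D_\eps=D(\alpha_*+\eps^2\vartheta_\eps,p_\eps)$. By Proposition \ref{p:loc}, for small $\eps$ every matrix other than $D_\eps$ is invadable.

It remains to prove that $D_\eps$ is an ESS. Evaluate $\bar c$, $F$, $T$, $P$ and $V$ at the limit point. The quadratic polynomial
\[
\beta\mapsto\beta\bar c_1+(1-\beta)\bar c_2+\beta(1-\beta)F(p_*)
\]
vanishes at $\alpha_*$, because $\Lambda(D_\eps,D_\eps)=0$. Its derivative vanishes there, because $H_0=0$. So it equals $-F(p_*)(\beta-\alpha_*)^2$. By \eqref{e:Fdiff},
\[
\delta(q):=F(p_*)-F(q)=\frac{\bar\sigma^2|V|\,(q-p_*)^2}{2TP(q^2+Tq+P)} .
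\]
Thus
\[
\lambda_0(\vartheta_*,p_*;\beta,q)=-F(p_*)(\beta-\alpha_*)^2-\beta(1-\beta)\delta(q),
\]
whose Hessian at $(\alpha_*,p_*)$ is negative definite. By Lemma \ref{l:smooth}, for small $\eps$ the function $\lambda_\eps(\vartheta_\eps,p_\eps;\cdot)$ is strictly concave on a fixed ball around $(\alpha_*,p_*)$. Its value and gradient vanish at the resident. Hence $\Lambda(D_\eps,Q)<0$ for all $Q\ne D_\eps$ with parameters in this ball.

For the remaining invaders we use \eqref{e:exp2}. Uniformly in $(\beta,q)$,
\begin{equation}\label{e:final}
\eps^{-2}\Lambda\big(D_\eps,D(\beta,q)\big)=-\E\big[F(p_*)(Y-\alpha_*)^2+\delta(q)Y(1-Y)\big]+o(1).
\end{equation}
Suppose that the left side is non-negative along a sequence $\eps\to0$, with $(\beta,q)$ outside the ball. Then the expectation tends to $0$. So $Y\to\alpha_*$ in $L^2$, and therefore $\delta(q)\to0$. Since $\delta$ has positive limits at $0$ and $\infty$, this forces $q\to p_*$. Variation of constants in \eqref{e:SY} then gives $\|Y-\beta\|_2=O(\eps)$, uniformly in $\beta$. Hence $\beta\to\alpha_*$, which contradicts the choice of $(\beta,q)$. Therefore $D_\eps$ is an ESS for all small $\eps$.
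\end{proof}

\end{document}
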